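\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\head}[1]{\par\vspace{\baselineskip}\noindent\textsc{#1}}
\newcommand{\step}[1]{\par\vspace{\baselineskip}\noindent$\circ$ \textsc{Step #1:}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Subjective inference without continuity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\it inference} is a complete, transitive, and separable ranking of events. \cite{Mackenzie2025} proved that a continuous inference with no atoms is represented by a signed measure. We replace continuity with mere measurability. Each non-degenerate, measurable, and diffuse inference follows, lexicographically, an essentially unique sequence of atomless and countably additive signed measures, and this sequence represents the inference whenever it is finite (Theorem~1). This covers every non-degenerate Borel inference on the Lebesgue measure algebra. As a consequence, a measurable inference with no atoms that has {\it any} real-valued representation has a countably additive one, and the same holds for lexicographic representations of each finite length (Theorem~2). We show that neither measurability nor diffuseness can simply be dropped, and that an infinite sequence cannot always be completed to a representation. We also give a finitely additive theorem for arbitrary Boolean algebras (Theorem~3).
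\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that an agent acquires private information and then ranks events by how strongly this information supports them. \cite{Mackenzie2025} calls such a ranking an {\it inference}. It obeys the axioms of qualitative probability other than monotonicity, which fails because information can count against an event. Extending \cite{Villegas1964}, Mackenzie proves that a non-degenerate inference is continuous and has no atoms exactly when it is represented by an atomless, countably additive signed measure.

Continuity does three jobs in that theorem. It delivers countable additivity, it prevents one consideration from being infinitely more important than another, and it drives the proof that the ranking is additive at all. The third job is a real one, since separable rankings need not be additive \citep{KPS1959}. In this paper, we ask what remains when continuity is removed.

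We keep only a regularity condition. Given countably many disjoint pairs of events, the ways of selecting one event from each pair form a Cantor space, and we ask that the selections ranked at least as high as their opposites form a set with the Baire property. Continuity makes this set closed, while our condition holds as soon as it is Borel. In fact, we use only an elementary consequence of this condition, which we call {\it finite decisiveness}.

This is enough for the first and third jobs. If there are no point masses, then the inference determines a sequence of atomless, countably additive signed measures, each breaking ties left by its predecessors (Theorem~1). No Archimedean, solvability, or cancellation axiom is needed. The second job can be done by assuming that the ranking has some real-valued representation, however irregular. More generally, we characterize the inferences that are represented lexicographically by $n$ atomless, countably additive signed measures (Theorem~2). Mackenzie's theorem follows, as the case in which the sequence has one term. Our method also gives a signed version of the finitely additive theorem of \cite{Savage1954} (Theorem~3).

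Earlier work relaxes the classic theorems in other ways. \cite{Mackenzie2019} allows atoms but retains continuity and monotonicity. \cite{Hill2010} obtains a real-valued additive representation for Savage acts without monotonicity, and \cite{BGPS2024} obtain signed probabilities in the Anscombe--Aumann framework. Lexicographic probabilities were axiomatized by \cite{BBD1991} using objective lotteries, and by \cite{CruzSanchez2016} using a family of preferences over acts indexed by events; \cite{Halpern2010} compares them with nonstandard probabilities. Our only primitive is one ranking of events, so additivity has to be proved at every level of the sequence. To our knowledge, Theorems~1 and~2 are new even for monotonic rankings. The idea that the Baire property can stand in for continuity is classical for functions already known to be additive; for finitely additive measures, see \cite{Christensen1971}.

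\subsection{Illustrative example: the tip and the rumor}

\noindent\textsc{The story.} The state lies in $(0,1)$, and $\lambda$ is Lebesgue measure. The agent receives a reliable tip that favors the upper half of the interval. He also hears a rumor that favors higher states in general, which he uses only to break ties. He therefore ranks events first by $\mu_1$ and then by $\mu_2$, where
\[
\mu_1(A)=\lambda(A\cap(\tfrac12,1))-\lambda(A\cap(0,\tfrac12)),\qquad \mu_2(A)=\int_A(s-\tfrac12)\,ds .
\]
He ranks $A=(\frac78,1)$ above $B=(\frac12,\frac58)$, yet he ranks $B\cup(\frac58,\frac58+\frac1k)$ above $A$ for each $k\geq 8$. Thus his inference is not continuous. It is, however, measurable.

\head{Discussion.} Our results say that on this space, tie-breaking is the only source of discontinuity for a measurable inference with no atoms. An analyst who observes the ranking identifies $\mu_1$ up to scale, and identifies $\mu_2$ up to scale and the addition of a multiple of $\mu_1$.

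Once continuity is removed, signed measures are needed even for beliefs. Rank events first by $\lambda$ and then by $\int_A\log s\,ds$. This ranking is monotonic. By the uniqueness in Theorem~1, its second measure must have density $a\log s+b$ with $a>0$, and so cannot be chosen to be a probability.

\section{Model}

\subsection{Axioms for event comparisons}

Except in Theorem~3, the events form a {\it $\sigma$-algebra} $\A$, meaning a Boolean algebra with countable suprema. Its largest event is $S$ and its smallest is $\emptyset$. The first definition collects terminology from \cite{Mackenzie2025}.

\head{Definition:} An {\it inference} is a complete and transitive relation $\succsim$ on $\A$ that is {\it separable}: $A\succsim B$ is equivalent to $A\cup C\succsim B\cup C$ whenever $C$ is disjoint from $A\cup B$. An event $A$ is {\it null} if $A\sim\emptyset$, and {\it purely null} if all of its subevents are null. An inference satisfies
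\begin{itemize}
\item {\it non-degeneracy} if some event is not null;
\item {\it no atoms} if each non-null event is a disjoint union of two non-null events; and
\item {\it continuity} if the sets $\{B\mid B\succsim A\}$ and $\{B\mid A\succsim B\}$ are closed under intersections of shrinking sequences, for each $A\in\A$.
\end{itemize}

We use the following axioms in place of the last two.

\head{Definition:} An {\it exchange} is a list $A_1,B_1,A_2,B_2,\ldots$ of pairwise-disjoint events. For $J\subseteq\N$, let $E_J=\bigcup_{n\in J}A_n\cup\bigcup_{n\notin J}B_n$, and say that $J$ {\it wins} if $E_J\succsim E_{\N\setminus J}$. An inference satisfies
\begin{itemize}
\item {\it measurability} if for each exchange, the collection of winning sets has the Baire property in $\{0,1\}^\N$ (that is, differs from an open set by a meager set);
\item {\it finite decisiveness} if for each exchange with $A_n\succsim B_n$ for all $n$, there is $m$ such that each $J\supseteq\{1,\ldots,m\}$ wins; and
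\item {\it diffuseness} if each countably complete ultrafilter of $\A$ includes a purely null event.
\end{itemize}

Finite decisiveness says that among countably many favorable trades, finitely many already outweigh any reversal of the others. An ultrafilter is countably complete if it is closed under countable intersections. Such ultrafilters play the role of states, so diffuseness rules out point masses.

\subsection{Representations}

A {\it signed measure} is a finitely additive function $\mu:\A\to\R$, and a {\it signed $\sigma$-measure} is a countably additive one. We write $|\mu|$ for the variation of $\mu$, and $\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ for the signed $\sigma$-measures that are {\it atomless}, meaning that $|\mu|$ has no atoms. We call $\mu$ {\it normalized} if $\max_A|\mu(A)|=1$. Each nonzero signed $\sigma$-measure has a unique normalized positive multiple.

\head{Definition:} A function $u:\A\to\R^n$ is a {\it representation of length $n$} if $A\succsim B$ holds exactly when $u(A)\geq u(B)$ in the lexicographic order. No additivity or regularity is required of $u$.

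\head{Definition:} A {\it hierarchy} for an inference is a nonempty, finite or infinite sequence $\mu_1,\mu_2,\ldots$ of linearly independent members of $\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ such that
\begin{itemize}
\item if $\mu_j(A)=\mu_j(B)$ for each $j<k$ and $\mu_k(A)>\mu_k(B)$, then $A\succ B$; and
\item if the sequence is finite and all of its members agree on $A$ and $B$, then $A\sim B$.
\end{itemize}
In particular, a finite hierarchy is a representation.

\section{Results}

Our point of departure is the following result.

\head{Theorem M \citep{Mackenzie2025}:} For a non-degenerate inference, {\it continuity} and {\it no atoms} together are equivalent to having a normalized representation in $\mathbb{S}^\sigma_{\mathsf{na}}(\A)$. No other normalized signed measure then represents the inference.

\vspace{\baselineskip} The first two propositions show that our hypotheses are weaker, and that diffuseness is usually implied by {\it no atoms}. Their proofs are in Appendix~B.

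\head{Proposition 1:} For each inference, {\it continuity} implies {\it measurability}, and {\it measurability} implies {\it finite decisiveness}.

\head{Proposition 2:} An inference with {\it no atoms} is {\it diffuse} if (i)~$\A$ is countably generated, or (ii)~the inference is {\it continuous}, or (iii)~the inference is {\it finitely decisive} and has a representation of finite length.

\vspace{\baselineskip} Our main result assumes neither continuity nor any numerical representation.

\head{Theorem 1:} Each {\it non-degenerate} and {\it diffuse} inference that is {\it measurable}, or merely {\it finitely decisive}, has a hierarchy. Any two of its hierarchies $(\mu_k)$ and $(\mu'_k)$ have the same length, and for each $k$,
\[
\mu'_k=a_k\mu_k+\sum_{j<k}b_{kj}\mu_j\quad\text{for some }a_k>0\text{ and }b_{kj}\in\R .
\]

The proof is in Appendix~E, and rests on Appendices~A, C, and~D. In the most familiar setting, the hypotheses nearly disappear. Let $\mathcal{L}$ be the $\sigma$-algebra of Lebesgue subsets of $(0,1)$ modulo sets of measure zero, with the metric $\lambda(A\triangle B)$.

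\head{Corollary 1:} Each {\it non-degenerate} inference on $\mathcal{L}$ that is a Borel subset of $\mathcal{L}\times\mathcal{L}$ has a hierarchy.

\head{Proof:} For each exchange, $J\mapsto(E_J,E_{\N\setminus J})$ is continuous, so the inference is measurable. It is diffuse because $\mathcal{L}$ has no countably complete ultrafilter.~$\blacksquare$

\vspace{\baselineskip} Our second theorem gives necessary and sufficient conditions for each finite length.

\head{Theorem 2:} For each {\it non-degenerate} inference and each $n\in\N$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a representation $(\mu_1,\ldots,\mu_n)$ with each $\mu_k\in\mathbb{S}^\sigma_{\mathsf{na}}(\A)$.
\item[(b)] The inference is {\it measurable}, has {\it no atoms}, and has a representation of length $n$.
\item[(c)] The inference is {\it finitely decisive}, has {\it no atoms}, and has a representation of length $n$.
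\end{itemize}

The case $n=1$ reaches the conclusion of Theorem~M without assuming continuity.

\head{Corollary 2:} If a {\it non-degenerate} and {\it measurable} inference with {\it no atoms} has any real-valued representation, then it has a unique normalized representation in $\mathbb{S}^\sigma_{\mathsf{na}}(\A)$. In particular, it is {\it continuous}.

\vspace{\baselineskip} Theorem~2 is proved in Appendix~E, where we also deduce Theorem~M, which our proofs do not use. One might hope to drop a hypothesis of Theorem~1, or to show that an infinite hierarchy can be continued transfinitely to a representation. None of this is possible. Call an inference {\it non-additive} if no well-ordered family of signed measures represents it lexicographically.

\head{Proposition 3:} There are {\it non-degenerate} inferences with {\it no atoms} of each of the following kinds:
\begin{itemize}
\item[(i)] {\it diffuse} and with a real-valued representation, but non-additive and with no hierarchy;
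\item[(ii)] {\it measurable}, but with no hierarchy; and
\item[(iii)] Borel on $\mathcal{L}$ and with an infinite hierarchy, but non-additive.
\end{itemize}

The proof is in Appendix~F. Finally, we turn to finite additivity, where Hahn decompositions need not exist. A signed measure $\mu$ is {\it strongly continuous} if for each $\eps>0$, there is a finite partition of $S$ into events $E$ with $|\mu|(E)<\eps$. The condition below is a two-sided form of the partition postulate of \cite{Savage1954}.

\head{Theorem 3:} A {\it non-degenerate} inference on an arbitrary Boolean algebra is represented by a strongly continuous signed measure if and only if it has the following property: whenever $A\succ B$, there is a finite partition of $S$ such that $A'\succ B'$ for all $A',B'$ with $(A\triangle A')\cup(B\triangle B')$ contained in one cell. Such a representation is unique up to a positive factor.

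\vspace{\baselineskip} The proof is in Appendix~G.

\section{Technique}

\subsection{Swaps}

We identify events with their indicator functions on the Stone space of $\A$, and we write $\mu(f)$ for the integral of a simple function $f$.

\head{Definition:} A {\it swap} is a simple function with values in $\{-1,0,1\}$, that is, a function $x=1_A-1_B$. We write $x\succsim0$ if $A\succsim B$; by separability, this does not depend on the choice of $A$ and $B$. When $x$, $y$, and $x-y$ are swaps, $x\succsim y$ means $x-y\succsim0$. We set $\bar x=x$ if $x\succsim 0$, and $\bar x=-x$ otherwise.

\vspace{\baselineskip} A swap $x$ is {\it null} if $x\sim0$. Swaps are {\it disjoint} if their supports are disjoint. For a subalgebra $\B$, a {\it $\B$-swap} is one with $A,B\in\B$. For an exchange, we define $\sum_n(1_{A_n}-1_{B_n})=1_{\cup A_n}-1_{\cup B_n}$.

\subsection{Proportional cuts}

\noindent\textsc{Theorem L \citep{Lyapunov1940}:} If $\mu_1,\ldots,\mu_k\in\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ and $A\in\A$, then the set $\{(\mu_1(B),\ldots,\mu_k(B))\mid B\subseteq A\}$ is convex.

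\vspace{\baselineskip} This holds for abstract $\sigma$-algebras because each is a quotient of a $\sigma$-algebra of sets \citep{Loomis1947}. It allows us to cut an event in prescribed proportions for finitely many measures at once. It also shows that $\{(\mu_1(x),\ldots,\mu_k(x))\mid x\text{ is a swap}\}$ is convex and symmetric, and hence is a neighborhood of zero in its span. Finally, repeated halving shows that for atomless $\mu$, each countably complete ultrafilter includes an event $N$ with $|\mu|(N)=0$.

\subsection{Small events}

\noindent\textsc{Definition:} A swap $x$ {\it covers} an event $E$ if it vanishes on $E$ and $x\succsim y$ for each swap $y$ supported in $E$. An event is {\it $n$-small} if it is covered by each of $n$ pairwise-disjoint swaps.

\vspace{\baselineskip} Each subevent of an $n$-small event is $n$-small.

\subsection{Proof sketch}

Without continuity we cannot begin, as \cite{Mackenzie2025} does, from an ordinal Hahn decomposition. Our substitute is the fact that finite decisiveness forbids an increasing sequence of disjoint positive swaps (Appendix~A). From this we obtain partitions into small events, and then a counting argument in the tradition of \cite{Savage1954} produces the first measure (Appendix~C).

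The main difficulty is the next measure (Appendix~D). The swaps left tied by the earlier measures do not come from an algebra of events, so the first argument cannot simply be repeated. Instead, we use Theorem~L to slice one tied swap into tied pieces, and apply the first argument to these pieces to turn the swap into a {\it ruler}. Some ruler is long enough to measure every tied swap, since otherwise ever longer rulers would yield a forbidden increasing sequence. Its readings are additive and bounded, and they extend to a signed measure, which is then forced to be countably additive.

\appendix
\setcounter{secnumdepth}{0}

\section{Appendix A - Basic lemmas}

In this appendix, we prove two lemmas about sums of swaps. The first holds on any Boolean algebra, and we use it without comment afterwards.

\head{Lemma 1:} If $x$, $y$, and $x+y$ are swaps with $x\succsim0$ and $y\succsim0$, then $x+y\succsim0$. The conclusion is strict if either hypothesis is.

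\head{Proof:} Let $B$ be the event where $x=-1$ or $y=1$. Since $x+y$ is a swap, $1_B+x$ and $1_B-y$ are the indicators of events $A$ and $C$. Then $A\succsim B\succsim C$ and $1_A-1_C=x+y$.~$\blacksquare$

\vspace{\baselineskip} In particular, $\succsim$ is complete and transitive on any family of swaps whose pairwise differences are swaps. Moreover, if $x\succsim0$ and $w=x1_E$, then we may {\it flip} $w$ to $\bar w$ within $x$ without losing the inequality or its strictness: if $w\neq\bar w$, add $\bar w$ twice.

\head{Lemma 2:} Fix a {\it finitely decisive} inference and pairwise-disjoint swaps $x_1,x_2,\ldots$.
\begin{itemize}
\item[(a)] For all large $m$ and all choices of $c_n\in\{-1,0,1\}$, we have $\sum_{n\leq m}\bar x_n+\sum_{n>m}c_nx_n\succsim0$. In particular, if each $x_n\succsim0$, then $\sum_nx_n\succsim0$.
\item[(b)] It is impossible that $0\prec x_1\precsim x_2\precsim\cdots$.
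\end{itemize}

\head{Proof:} Finite decisiveness, applied to $(\bar x_n)$, gives an $m$ for which (a) holds when all $c_n=\pm1$. For general coefficients, let $w$ be the swap in question and let $z$ be the sum of the $x_n$ with $n>m$ and $c_n=0$. Then $w+z\succsim0$ and $w-z\succsim0$, so $w=(w-\bar z)+\bar z\succsim0$. The statement for a larger $m$ is a special case.

Under the hypothesis of (b), we have $\sum_{n\leq m}(x_{m+n}-x_n)+x_{2m+1}\succ0$ for each $m$, which contradicts (a).~$\blacksquare$

\section{Appendix B - Relations among the axioms}

In this appendix, we prove Propositions~1 and~2.

\head{Proof of Proposition 1:} We prove the two implications in turn.

\step{1} Continuity implies measurability.

By complementation, continuity also applies to unions of growing sequences. Hence a countable disjoint union of events that are all $\succsim\emptyset$ is $\succsim\emptyset$, and likewise for $\precsim$. Let $(C_n)$ be pairwise-disjoint, write $C_J=\bigcup_{n\in J}C_n$, and let $P=\{n\mid C_n\succsim\emptyset\}$.

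Suppose $C_J\succ B$. By continuity, there is $k$ such that $J'=J\setminus\{n\in P\mid n>k\}$ satisfies $C_{J'}\succ B$, and then there is $l$ such that $J''=J'\cup\{n\notin P\mid n>l\}$ satisfies $C_{J''}\succ B$. If $I$ agrees with $J$ up to $\max\{k,l\}$, then $I\setminus J''\subseteq P$ and $J''\setminus I\subseteq\N\setminus P$, so $C_I\succsim C_{J''}\succ B$. Thus $\{J\mid C_J\succ B\}$ is open, and symmetrically so is $\{J\mid C_J\prec B\}$.

It follows that $\{(I,J)\mid C_I\succ C_J\}$ is open. Indeed, if some event $B$ lies strictly between $C_I$ and $C_J$, use the neighborhood $\{I'\mid C_{I'}\succ B\}\times\{J'\mid C_{J'}\prec B\}$; otherwise, use $\{I'\mid C_{I'}\succ C_J\}\times\{J'\mid C_{J'}\prec C_I\}$. Taking $(C_n)$ to list the events of an exchange, the collection of winning sets is closed.~$\square$

\step{2} Measurability implies finite decisiveness.

Let $x_n=1_{A_n}-1_{B_n}\succsim0$. Identify $J$ with $c\in\{\pm1\}^\N$, so that $c$ wins if and only if $\sum c_nx_n\succsim0$. Fix $k\geq0$ and consider the exchange $(x_n)_{n>k}$. Its winning vectors and their negatives cover the space, so the winning vectors are non-meager. By the Baire property, they are comeager in a cylinder that fixes the coordinates in some $(k,k']$. Given $l\geq k'$, we further fix the coordinates in $(k',l]$ to be $-1$, and then raise coefficients using Lemma~1. This shows that
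\[
\sum_{k<n\leq k'}x_n+\sum_{n>l}c_nx_n\succsim0\quad\text{for a comeager set of }(c_n)_{n>l}.
\]
Apply this to two consecutive blocks $(0,m']$ and $(m',m]$, with sums $h_0$ and $h_1$, and with $l=m$. We obtain a comeager set $G$ of vectors $(c_n)_{n>m}$ on which $h_i\pm\sum_{n>m}c_nx_n\succsim0$ for both $i$ and both signs.

We now use a standard description of comeager sets (see \citealp{Talagrand1980}). Let $G$ contain the intersection of dense open sets $G_1\supseteq G_2\supseteq\cdots$. Choose consecutive finite blocks of coordinates, with a pattern on the $j$th block that forces membership in $G_j$ whatever the finitely many earlier coordinates are. Let $c^*$ follow all of the patterns, and let $N_0$ and $N_1$ be the unions of the even and of the odd blocks. Then each vector that agrees with $c^*$ on $N_0$, or on $N_1$, belongs to $G$.

Let $(c_n)_{n>m}$ be arbitrary signs, and put $w_i=\sum_{n\in N_i}c_nx_n$ and $z_i=\sum_{n\in N_{1-i}}c^*_nx_n$. Both $z_i+w_i$ and $z_i-w_i$ come from vectors in $G$, so $h_i+w_i+z_i\succsim0$ and $h_i+w_i-z_i\succsim0$. Adding $\bar z_i$ to the appropriate one gives $h_i+w_i\succsim0$. Summing over $i$ gives $\sum_{n\leq m}x_n+\sum_{n>m}c_nx_n\succsim0$.~$\blacksquare$

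\head{Proof of Proposition 2:} Suppose that $\UU$ is a countably complete ultrafilter with no purely null member. In case (i), take from each generator and its complement the one in $\UU$, and intersect them. The result belongs to $\UU$ and has no subevents other than itself and $\emptyset$. It is therefore non-null, contradicting {\it no atoms}.

In cases (ii) and (iii), the inference is finitely decisive. We claim that each pairwise-disjoint family of non-null events is countable. If not, then after reversing the ranking if necessary, there is an uncountable such family of events $\succ\emptyset$. By Lemma~2(b), its indifference classes are finite and it has no infinite ascending sequence, so it contains a strictly descending sequence $(E_\alpha)_{\alpha<\omega_1}$. In case (ii), the events $\bigcup_{k\leq n<\omega}E_n\succsim E_k\succ E_\omega$ shrink to $\emptyset$, so $\emptyset\succsim E_\omega$, a contradiction. In case (iii), a weakly decreasing $\omega_1$-sequence of reals is eventually constant. Applying this to one coordinate after another makes $u(E_\alpha)$ eventually constant, again a contradiction.

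Now take a maximal pairwise-disjoint family of non-null events outside $\UU$. It is countable, so the complement of its union belongs to $\UU$ and thus contains a non-null event. That event splits into two non-null events, one of which is outside $\UU$. This contradicts maximality.~$\blacksquare$

\section{Appendix C - The first measure}

In this appendix, we prove Proposition~4 by way of three lemmas.

\head{Lemma 3:} Fix a {\it diffuse} and {\it finitely decisive} inference. For each $n$, there is a finite partition of $S$ into $n$-small events.

\head{Proof:} We claim that for each ultrafilter $\UU$ and each $E_0\in\UU$, some $E\in\UU$ with $E\subseteq E_0$ is covered by a swap supported in $E_0\setminus E$. Applying the claim $n$ times, each ultrafilter includes an $n$-small event, and the lemma follows from compactness of the Stone space.

If $\UU$ includes a purely null event $N$, then $0$ covers $E_0\cap N$. Otherwise $\UU$ is not countably complete, so there is a partition $(F_k)_{k\in\N}$ of $S$ with no member in $\UU$. Suppose the claim fails. We construct disjoint swaps $h_1,h_2,\ldots\succsim0$ whose supports are contained in $E_0$ and do not belong to $\UU$.

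Given $h_1,\ldots,h_{l-1}$, let $s$ be their sum and let $E\in\UU$ be the part of $E_0$ where $s$ vanishes. Since $s$ does not cover $E$, some swap $y$ supported in $E$ satisfies $y\succ s$. Apply Lemma~2(a) to $y_k=y1_{F_k}$ to obtain $m$, and set
\[
h_l=\sum_{k\leq m}\bar y_k,\qquad w=\sum_{k>m}y_k .
\]
Then $h_l\succsim w$, and flipping gives $h_l+w\succ s$.

If two distinct indices $i,j<l$ had $h_i\succsim h_l$ and $h_j\succsim h_l$, then we would have $h_j\succsim w$, and so $s\succsim h_l+w$, which is false. Hence $(h_l)$ has no weakly decreasing subsequence of length three. By Ramsey's theorem, it has an infinite strictly increasing subsequence. This contradicts Lemma~2(b).~$\blacksquare$

\head{Lemma 4:} Fix a {\it non-degenerate} inference on a Boolean algebra. If for each $n$ there is a finite partition of $S$ into $n$-small events, then there is a bounded signed measure $\mu\neq0$ such that $x\succsim0$ implies $\mu(x)\geq0$.

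\head{Proof:} Fix a non-null event, and a partition $E_1,\ldots,E_s$ with swaps $z_j$ covering $E_j$. For each $q\in\N$, fix a partition into $q(q+1)$-small events together with covering swaps. Call $(q,\B)$ {\it admissible} if $\B$ is a finite subalgebra that includes the events involved in these choices for $q$.

Fix an admissible pair, and let $\mathcal{C}$ be the set of cells of $\B$. For $I\subseteq\mathcal{C}$, let $e_I=\sum_{C\in I}\overline{1_C}$, and write $I\succeq J$ if $e_I\succsim e_J$. By Lemma~1, $\succeq$ is complete, transitive, and monotonic, and comparisons can be added over disjoint unions.

A top-ranked cell is strictly above $\emptyset$ and lies in a $q(q+1)$-small event. By flipping, the supports of the covering swaps give disjoint sets $I_1\preceq\cdots\preceq I_{q(q+1)}$, each at least as high as every cell. Let $U=I_1\cup\cdots\cup I_q$. Then each set of at most $q$ cells is $\preceq U$, and each union of $q+1$ of the sets $I_j$ is $\succ U$.

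Let $N(I)$ be the largest number of disjoint subsets of $I$ that are each $\succ U$, and let $M(I)$ be the smallest number of sets $\preceq U$ that partition $I$. Then $N$ is superadditive, $M$ is subadditive, and $N(\mathcal{C})\geq q$. Adding comparisons shows that $I\preceq J$ implies $N(I)\leq M(J)$. Moreover,
\[
M(I)\leq N(I)+\lceil N(I)/q\rceil+1 .
\]
To see this, take $N(I)$ disjoint subsets of $I$, each minimal under inclusion among sets $\succ U$. The remainder of $I$ is $\preceq U$. Removing one cell from each subset makes it $\preceq U$, and the removed cells can be grouped $q$ at a time.

Thus $0\leq M-N\leq3N(\mathcal{C})/q$. It follows that $p=N/N(\mathcal{C})$ is additive on disjoint pairs up to an error in $[0,6/q]$, and that $I\preceq J$ implies $p(I)\leq p(J)+3/q$. Each $\B$-swap is uniquely $x=e_I-e_J$ with $I\cap J=\emptyset$; set $f(x)=p(I)-p(J)\in[-1,1]$. Then $f$ is odd, $f$ is additive on disjoint pairs up to $6/q$, and $x\succsim0$ implies $f(x)\geq-3/q$. If $J_j$ is the set of cells in $E_j$, then $z_j\succsim e_{J_j}$, so
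\[
\sum_jf(z_j)\geq\sum_jp(J_j)-\frac{9s}{q}\geq1-\frac{15s}{q}.
\]

Extend $f$ by zero to all swaps. The admissible pairs form a directed set, and the resulting net has a pointwise cluster point $f^*$. This function is odd, additive on disjoint swaps, and non-negative on swaps $\succsim0$, and it satisfies $\sum_jf^*(z_j)\geq1$. Take $\mu(A)=f^*(1_A)$.~$\blacksquare$

\head{Lemma 5:} Fix a {\it diffuse} and {\it finitely decisive} inference. Let $r\geq0$, let $\bmu=(\mu_1,\ldots,\mu_r)$ list linearly independent members of $\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ that vanish on purely null events, and let $K$ be the set of swaps $x$ with $\bmu(x)=0$. If $\nu$ is a bounded signed measure with $\nu(x)\geq0$ for each $x\in K$ such that $x\succsim0$, then $\nu\in\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ and $\nu$ vanishes on purely null events.

\head{Proof:} If $N$ is purely null, then $\pm1_N$ belong to $K$ and are $\succsim0$, so $\nu(N)=0$.

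For countable additivity, let $(E_n)$ be pairwise-disjoint, let $T_k=\bigcup_{n>k}E_n$, and let $\eps>0$. By linear independence, there are disjoint events $G_1,\ldots,G_r$ whose vectors $\bmu(G_i)$ form a basis of $\R^r$. By cutting each $G_i$ into many parts of equal $\bmu$-value and keeping a suitable one, we may assume $|\nu|(\bigcup G_i)\leq\eps$. Removing $T_k$ from each $G_i$ preserves the basis property when $k$ is large, so we may also assume that the $G_i$ are disjoint from some $T_k$.

Write $\bmu(E_n)=\sum_ia_{ni}\bmu(G_i)$. After increasing $k$, we have $\sum_{n>k}|a_{ni}|\leq1$ for each $i$, and $\sum_{n>k}|\nu(E_n)|\leq\eps$. By Theorem~L, there are disjoint $G_{ni}\subseteq G_i$, for $n>k$, with $\bmu(G_{ni})=|a_{ni}|\bmu(G_i)$. The swaps
\[
w_n=1_{E_n}-\sum_i\operatorname{sgn}(a_{ni})1_{G_{ni}}\qquad(n>k)
\]
are disjoint, and all of their signed sums belong to $K$. By Lemma~2(a), for all large $l$,
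\[
\Big|\nu\Big(\sum_{n>l}w_n\Big)\Big|\leq\sum_{k<n\leq l}|\nu(w_n)|\leq2\eps ,
\]
and so $|\nu(T_l)|\leq3\eps$. Thus $\nu$ is countably additive.

Finally, if $E$ were an atom of $|\nu|$, then $\{F\mid|\nu|(F\cap E)>0\}$ would be a countably complete ultrafilter with no purely null member.~$\blacksquare$

\head{Proposition 4:} For each {\it non-degenerate}, {\it diffuse}, and {\it finitely decisive} inference, there is a nonzero $\mu\in\mathbb{S}^\sigma_{\mathsf{na}}(\A)$, vanishing on purely null events, such that $\mu(x)>0$ implies $x\succ0$.

\head{Proof:} Combine Lemma~3, Lemma~4, and the case $r=0$ of Lemma~5.~$\blacksquare$

\section{Appendix D - The next measure}

In this appendix, we prove Proposition~5. Throughout, the inference, $\bmu$, and $K$ are as in Lemma~5, with $r\geq1$. We write $\kappa=\sum_i|\mu_i|$.

\head{Definition:} A sub-$\sigma$-algebra $\B\subseteq\A$ is {\it rich} if it includes each event of $\kappa$-measure zero and $\kappa$ is atomless on $\B$. It {\it fits} $y\in K$ if $y1_B\in K$ for each $B\in\B$. A {\it ruler} is a triple $(x,\B,\rho)$ such that $x\in K$, $\B$ is rich and fits $x$, $\rho$ is an atomless probability $\sigma$-measure on $\B$, and $xg\succ0$ for each $\B$-swap $g$ with $\rho(g)>0$.

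\head{Lemma 6:} Let $\B$ be rich.
\begin{itemize}
\item[(a)] For any $y_1,\ldots,y_k\in K$, some rich $\B'\subseteq\B$ fits all of them.
\item[(b)] An atomless probability $\sigma$-measure on $\B$ is atomless on each rich $\B'\subseteq\B$.
\item[(c)] If $\B$ fits $y$ and $y1_B\not\sim0$ for some $B\in\B$, then there is a ruler $(y\sigma,\B,\rho)$, where $\sigma$ is a $\B$-swap with values $\pm1$.
\item[(d)] Let $\B_1\supseteq\B_2\supseteq\cdots$ be rich, let $\rho_n$ be an atomless probability $\sigma$-measure on $\B_n$, and let $\delta_n\in(0,1]$ satisfy $\delta_{n+1}\leq\delta_n/4$. Then there are disjoint $F_n\in\B_n$ with $\rho_n(F_n)\geq\delta_n/2$ and with $\rho_k(F_n)\leq\delta_n$ for each $k\leq n$.
\end{itemize}

\head{Proof:} (a) On $\B$, the measures $B\mapsto\mu_j(y_i1_B)$ are absolutely continuous with respect to $\kappa$, hence atomless, and they vanish at $S$. By Theorem~L, we can halve $S$ repeatedly with respect to $\kappa$ and all of these measures. Let $\B'$ be generated by the resulting cells and the events of $\kappa$-measure zero. It is rich, and by the monotone class theorem it fits each $y_i$.

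(b) Suppose that the measure $\rho$ has an atom in $\B'$. Halve the atom repeatedly with respect to $\kappa$ within $\B'$, always keeping the half that carries $\rho$. This yields an atom of $\kappa$-measure zero. All of its subevents belong to $\B'$, so it is also an atom in $\B$, a contradiction.

(c) For $B,C\in\B$, let $B\succsim_yC$ mean $y(1_B-1_C)\succsim0$. This is a non-degenerate and finitely decisive inference on $\B$. It is also diffuse. Indeed, a countably complete ultrafilter $\UU$ of $\B$ includes some $N$ with $\kappa(N)=0$. Then $\{F\in\A\mid F\cap N\in\UU\}$ is a countably complete ultrafilter of $\A$, so it includes a purely null $F$, and $F\cap N\in\UU$ is purely null for $\succsim_y$. Let $\eta$ be the measure that Proposition~4 gives for $\succsim_y$. Take $\sigma$ to be the sign of a Hahn decomposition of $\eta$, and take $\rho=|\eta|/|\eta|(S)$.

(d) By (b) and Theorem~L, there is $C_n\in\B_n$ with $\rho_k(C_n)=\delta_n$ for each $k\leq n$. Take $F_n=C_n\setminus\bigcup_{j>n}C_j$.~$\blacksquare$

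\head{Definition:} Fix a ruler $(x,\B,\rho)$. An event $B\in\B$ is {\it thin} if $\rho(B)\leq\frac18$, and a swap is {\it thin} if it is supported in a thin event. A {\it test} for a thin swap $y$ is a $\B$-swap $g$ that is disjoint from $y$ and has $|\rho(g)|\leq\frac12$.

\head{Lemma 7:} Fix a ruler $(x,\B,\rho)$. Each thin swap $y$ has a unique {\it reading} $\tau(y)\in[-\frac12,\frac12]$ such that for each test $g$,
\[
\rho(g)<\tau(y)\Rightarrow y\succ xg\qquad\text{and}\qquad\rho(g)>\tau(y)\Rightarrow y\prec xg .
\]
The function $\tau$ is odd and vanishes on null swaps, $\tau(y)>0$ implies $y\succ0$, and $\tau(x1_B)=\rho(B)$ for each thin $B$. If $y$, $y'$, and $y+y'$ are swaps supported in one thin event and $|\tau(y)|,|\tau(y')|\leq\frac18$, then $\tau(y+y')=\tau(y)+\tau(y')$.

\head{Proof:} Let $g$ and $g'$ be tests with $\rho(g)<\rho(g')$ and $y\succsim xg'$. Define a test $g''$ on each cell of the partition generated by $g$ and $g'$, as follows. If they differ there by $2$, let $g''=0$. Otherwise, let $g''$ follow $g$ on one $\rho$-half of the cell and $g'$ on the other. Then $g'-g''$ and $g''-g$ are swaps with positive $\rho$-value. Adding first $x(g'-g'')$ and then $x(g''-g)$ to $y-xg'$ gives $y\succ xg$. Hence a threshold $\tau(y)$ exists.

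The tests supported outside any given thin event already take every value in $[-\frac12,\frac12]$. This gives uniqueness, and comparison with these tests gives the next four assertions.

For additivity, let $\delta\in(0,\frac18)$. Outside the thin event, choose disjoint tests $g$ and $g'$ with $\rho(g)=\tau(y)-\delta$ and $\rho(g')=\tau(y')-\delta$. Then $y+y'\succ x(g+g')$, so $\tau(y+y')\geq\tau(y)+\tau(y')-2\delta$. Let $\delta\to0$, and apply the same argument to $-y$ and $-y'$.~$\blacksquare$

\head{Proposition 5:} If $K$ includes a non-null swap, then there is $\nu\in\mathbb{S}^\sigma_{\mathsf{na}}(\A)$ that vanishes on purely null events, does not vanish identically on $K$, and is such that $y\in K$ and $\nu(y)>0$ imply $y\succ0$.

\head{Proof:} Call a ruler $(x,\B,\rho)$ {\it long} if for each $y\in K$ and each rich $\B'\subseteq\B$ that fits $y$, there is a finite atomless $\sigma$-measure $\theta\geq\rho$ on $\B'$ such that $\tau(y1_B)\to0$ as $\theta(B)\to0$ with $B\in\B'$.

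\step{1} There is a long ruler.

Since $\A$ is rich, a ruler exists by Lemma~6(a) and~(c). Suppose that $(x,\B,\rho)$ is a ruler that is not long, as witnessed by $y$ and $\B'$. Some $y1_B$ with $B\in\B'$ is non-null, since otherwise $\theta=\rho$ would serve. Lemma~6(c) therefore gives a ruler $(x',\B',\rho')$ with $x'=y\sigma$. Since $\theta=\rho+\rho'$ does not serve, there are $\eps\in(0,\frac14)$ and $B_k\in\B'$ with $\theta(B_k)\to0$ and $|\tau(y1_{B_k})|>\eps$. For a suitable choice of signs, $g_k=\pm\sigma1_{B_k}$ satisfies $\tau(x'g_k)>\eps$.

We claim that for disjoint $F\in\B'$ and $C\in\B$,
\begin{equation}\label{longer}
\rho'(F)>0,\quad\rho(F)\leq\tfrac14,\quad\rho(C)<\eps\qquad\Longrightarrow\qquad x'1_F\succ x1_C .
\end{equation}
Take $k$ such that $B_k$ is thin and $\rho'(B_k)<\rho'(F)/2$. Choose $F'\subseteq F\setminus B_k$ in $\B'$ with $\rho'(F')=\rho'(F)/2$, and choose $C'\in\B$ disjoint from $F\cup B_k$ with $\rho(C')=\eps$. Then
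\[
x'1_F\succ x'1_{F'}\succ x'g_k\succ x1_{C'}\succ x1_C .
\]
Add the two middle comparisons, then the first, and then the last. Each partial sum is a swap, so \eqref{longer} follows.

If no ruler were long, then iteration would give rulers $(x_n,\B_n,\rho_n)$ with $\B_1\supseteq\B_2\supseteq\cdots$ and numbers $\eps_n\in(0,\frac14)$ such that \eqref{longer} holds for each consecutive pair. Apply Lemma~6(d) with $\delta_n<\eps_n$. The swaps $x_n1_{F_n}$ are then disjoint, positive, and strictly increasing, which contradicts Lemma~2(b).~$\square$

\step{2} There is a nonzero function $\nu:K\to\R$ such that $\nu(y)>0$ implies $y\succ0$, and such that $\nu(y+y')=\nu(y)+\nu(y')$ whenever $y,y',y+y'\in K$.

Fix a long ruler $(x,\B,\rho)$. Let $\B'\subseteq\B$ be rich and fit $y\in K$, and let $\theta$ be as in the definition. Choose $\delta\in(0,\frac18]$ such that $\theta(B)\leq\delta$ implies $|\tau(y1_B)|\leq\frac18$, and call such events $B\in\B'$ {\it fine}. By Lemma~7, $B\mapsto\tau(y1_B)$ is additive on the subevents of each fine event. Summing over partitions into fine events therefore extends it to a signed measure on $\B'$, and common refinements show that the extension does not depend on the partitions, on $\theta$, or on $\delta$. The extension tends to zero with $\theta$, so it belongs to $\mathbb{S}^\sigma_{\mathsf{na}}(\B')$. Let $v(y,\B')$ be its value at $S$. We have the following properties.
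\begin{itemize}
\item[(i)] If $\B'$ fits $y$ and $y'$, and $y+y'$ is a swap, then $v(y+y',\B')=v(y,\B')+v(y',\B')$.
\item[(ii)] If $v(y,\B')>0$, then $y\succ0$.
\item[(iii)] If $y$ is thin and $|\tau(y)|\leq\frac18$, then $v(y,\B')=\tau(y)$.
\end{itemize}
For (i), apply Lemma~7 on each cell of a partition that is fine for all three swaps. For (ii) and (iii), write $v=v(y,\B')$, and use Theorem~L to partition $S$ into fine events $B_1,\ldots,B_n$ with $\tau(y1_{B_l})=v/n$ for each $l$. If $v>0$, then each piece $y1_{B_l}$ is positive, which gives (ii). In (iii), if $|v|\leq\frac18$, then adding the pieces one at a time gives $\tau(y)=v$. If $v>\frac18$, then some partial sum has reading above $\frac18$. The remaining pieces are positive, so $y\succ xg$ for some test with $\rho(g)>\frac18$, contradicting $\tau(y)\leq\frac18$. The case $v<-\frac18$ is symmetric.

Next, $v(y,\B')$ does not depend on $\B'$. Given two choices $\B'$ and $\B''$, take fine partitions $(B_l)$ in $\B'$ and $(C_j)$ in $\B''$, and take a rich $\B'''\subseteq\B$ that fits each $y1_{B_l}$ and each $y1_{C_j}$. By (i) and (iii),
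\[
v(y,\B''')=\sum_l\tau(y1_{B_l})=v(y,\B'),
\]
and likewise $v(y,\B''')=v(y,\B'')$. Let $\nu(y)$ be the common value. It has the required properties by (i), (ii), and Lemma~6(a), and $\nu(x)=1$. By (i) and (iii), whenever a rich $\B'\subseteq\B$ fits $y$, the function $B\mapsto\nu(y1_B)$ is the member of $\mathbb{S}^\sigma_{\mathsf{na}}(\B')$ constructed above.~$\square$

\step{3} The function $\nu$ is bounded.

Otherwise, there are $y_n\in K$ with $\nu(y_n)\geq8^n$. Choose rich $\B\supseteq\B_1\supseteq\B_2\supseteq\cdots$ such that $\B_n$ fits $y_n$. After multiplying $y_n$ by the sign of a Hahn decomposition, which does not decrease $\nu(y_n)$, we may assume that $\rho_n(B)=\nu(y_n1_B)/\nu(y_n)$ is an atomless probability $\sigma$-measure on $\B_n$. Lemma~6(d) with $\delta_n=4^{-n}$ gives disjoint swaps $y_n1_{F_n}\in K$ with $\nu(y_n1_{F_n})\geq2^{n-1}$. Along a subsequence these values increase strictly, and then by Step~2 so do the swaps. This contradicts Lemma~2(b).~$\square$

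\step{4} If $y_1,\ldots,y_k\in K$ and $\sum_iy_i=0$, then $\sum_i\nu(y_i)=0$.

Let $E$ range over the cells of the partition generated by the $y_i$. By Theorem~L, there is a partition $(B_l)$ of $S$, indexed modulo $k$, with $\bmu(E\cap B_l)=\bmu(E)/k$ for all $E$ and $l$. Each $y_i1_{B_l}$ belongs to $K$. Hence the swaps $z_j=\sum_iy_i1_{B_{i+j}}$ belong to $K$, and $\sum_j\nu(z_j)=\sum_i\nu(y_i)$.

On each cell $E$, match the indices $i$ where $y_i=1$ with the indices $i'$ where $y_{i'}=-1$. Then $z_j$ is the disjoint sum, over cells and matched pairs, of the swaps $1_{E\cap B_{i+j}}-1_{E\cap B_{i'+j}}\in K$. Writing $\gamma_E(l)=\nu(1_{E\cap B_l}-1_{E\cap B_0})$, such a swap has value $\gamma_E(i+j)-\gamma_E(i'+j)$. These values sum to zero over $j$.~$\square$

\step{5} Conclude.

Let $f\neq0$ be an integer-valued simple function with $\bmu(f)=0$, and let $k=\|f\|_\infty$. Choose $(B_l)$ as in Step~4 for the level sets $E$ of $f$, and let $f_E$ be the value of $f$ on $E$. The $k$ swaps
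\[
y_j=\sum_E\operatorname{sgn}(f_E)\sum_{a=1}^{|f_E|}1_{E\cap B_{j+a}}
\]
satisfy $\bmu(y_j)=\bmu(f)/k=0$ and sum to $f$. By Steps~3 and~4, $\nu$ therefore extends additively to the group of integer-valued simple functions annihilated by $\bmu$, with $|\nu(f)|\leq\|f\|_\infty\sup_{y\in K}|\nu(y)|$. Extend it to rational multiples, then by continuity to their uniform closure, which is a real vector space, and then by the Hahn--Banach theorem to all continuous functions on the Stone space. Its values on indicators form a bounded signed measure that agrees with $\nu$ on $K$. Lemma~5 completes the proof.~$\blacksquare$

\section{Appendix E - Hierarchies and representations}

In this appendix, we prove Theorems~1 and~2, and then deduce Theorem~M.

\head{Proof of Theorem 1:} By Proposition~1, the inference is finitely decisive. Proposition~4 gives $\mu_1$. Given $\bmu=(\mu_1,\ldots,\mu_r)$, let $K_r$ be the set of swaps that $\bmu$ annihilates. If each of them is null, we stop. Otherwise, Proposition~5 gives $\mu_{r+1}$, which is linearly independent of its predecessors because it does not vanish on $K_r$. The resulting sequence is a hierarchy.

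For uniqueness, suppose that the first $r\geq0$ terms of two hierarchies have the same span, so that they define the same $K_r$. If a hierarchy stops at $r$, then each swap in $K_r$ is null. If it continues, then linear independence and Theorem~L give a swap in $K_r$ on which its next term is positive, and this swap is not null. Thus both stop or both continue.

In the latter case, the vectors $(\bmu(x),\mu_{r+1}(x),\mu'_{r+1}(x))$, for swaps $x$, form a neighborhood of zero in their span $W$. On the subspace of $W$ where the first $r$ coordinates vanish, the last two coordinates are nonzero linear functionals that never have strictly opposite signs. Hence the second is $a$ times the first for some $a>0$. It follows that $\mu'_{r+1}-a\mu_{r+1}$ is a linear combination of $\mu_1,\ldots,\mu_r$.~$\blacksquare$

\head{Proof of Theorem 2:} Assume (a). For each exchange, each map $J\mapsto\mu_k(E_J)$ is continuous, so the collection of winning sets is Borel. Halving with Theorem~L gives {\it no atoms}. Thus (a) implies (b), and (b) implies (c) by Proposition~1.

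Assume (c). By Proposition~2 and Theorem~1, there is a hierarchy. If it has at most $n$ terms, then padding it with zeros gives (a). Otherwise, by Theorem~L and linear independence, the range of $(\mu_1,\ldots,\mu_{n+1})$ contains a cube. Selecting one event for each point of the cube, the given representation yields a lexicographically strictly increasing map $\phi:[0,1]^{n+1}\to\R^n$.

No such map exists. This is clear for $n=0$. For $n\geq1$, the first coordinate of $\phi$ sends the uncountably many slices $\{s\}\times[0,1]^n$ into intervals with disjoint interiors, so it is constant on some slice. Restricting $\phi$ to that slice reduces $n$ by one.~$\blacksquare$

\head{Derivation of Theorem M:} The necessity of the axioms is immediate. For sufficiency, Propositions~1 and~2 and Theorem~1 give a hierarchy. Suppose that it has a second term. By Theorem~L, there is a swap $x$ with $\mu_1(x)=0<\mu_2(x)$, and there is an event $C$ that halves $|\mu_1|$ and both of the measures $E\mapsto\mu_i(x1_E)$. Write $x1_C=1_A-1_B$ with $A,B\subseteq C$, so that $A\succ B$ and $\mu_1(A)=\mu_1(B)$. Since $|\mu_1|(S\setminus C)>0$, there are events $V_k\subseteq S\setminus C$ shrinking to $\emptyset$ such that $\mu_1(V_k)$ is always positive or always negative. In the first case $B\cup V_k\succ A$ for each $k$, and in the second $B\succ A\cup V_k$ for each $k$. Either way, continuity gives $B\succsim A$, a contradiction. Thus $\mu_1$ is a representation.

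Any other signed measure representation shares the Hahn decomposition of $\mu_1$, and assigns equal values to events of equal $\mu_1$-measure. Cutting the two Hahn sets into many equal parts shows that it is strongly continuous, so uniqueness follows from Theorem~3.~$\blacksquare$

\section{Appendix F - Counterexamples}

In this appendix, we prove Proposition~3. \cite{KPS1959} construct a monotonic inference $\succeq$ on the subsets of $\{1,\ldots,5\}$ that has strict comparisons $T_j\succ T'_j$, for $j=1,\ldots,4$, with $\sum_j1_{T_j}=\sum_j1_{T'_j}$. Any inference that reproduces these comparisons on a five-cell partition is non-additive. Let $I_1,\ldots,I_5$ partition $(0,1)$ into equal intervals.

\head{Proof of (i):} Choose ultrafilters $\UU_i$ of $\mathcal{L}$ with $I_i\in\UU_i$, and let $T(A)=\{i\mid A\in\UU_i\}$. Let $k$ be an integer-valued representation of $\succeq$, and rank events by $2k(T(A))+\lambda(A)$. This ranks first by $T$ and then by $\lambda$, so it is an inference. It has no atoms because each nonempty event is $\succ\emptyset$, and it is diffuse because it is defined on $\mathcal{L}$. It is non-additive, so it has no hierarchy of length one. By the proof of Theorem~2, its real-valued representation rules out a longer one.~$\square$

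\head{Proof of (ii):} Let $S=\omega_1\times(0,1)$. The events are the sets with Borel sections such that all but countably many sections are empty, or all but countably many are full; call the latter {\it large}. Rank events first by the indicator of being large, and then by the Lebesgue measures of their sections, in the order of $\omega_1$. All of these criteria are $\sigma$-measures. For each exchange, all but countably many of the section measures agree with the first criterion on every $E_J$, so the collection of winning sets is Borel. There are no atoms, because an event is non-null exactly when it has a section of positive measure.

The first term $\mu_1$ of a hierarchy would be non-negative, because the ranking is monotonic. The large events form a countably complete ultrafilter, so $\mu_1(C)=0$ for some large $C$. Since $C\succ S\setminus C$, we would have $\mu_1=0$, which is impossible.~$\square$

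\head{Proof of (iii):} Choose linearly independent $f_1,f_2,\ldots$ whose span is dense in the space of $f\in L^1(\lambda)$ with $\int_{I_i}f\,d\lambda=0$ for each $i$. Let $\mu_k$ have density $f_k$. Give a swap $x$ the sign of the first nonzero $\mu_k(x)$. If there is none, then $x$ is constant on each $I_i$, and we give it the sign prescribed by $\succeq$. These signs are odd and satisfy the conclusion of Lemma~1, so they define an inference on $\mathcal{L}$. It is Borel, it has the hierarchy $(\mu_k)$, and it is non-additive. It has no atoms because each event that is not a union of the $I_i$ is non-null.~$\blacksquare$

\section{Appendix G - Finite additivity}

In this appendix, we prove Theorem~3.

\head{Proof:} For necessity, take a partition whose cells satisfy $2|\mu|(E)<\mu(A)-\mu(B)$.

For sufficiency, let $x\succ0$, and let $E_1,\ldots,E_s$ be an associated partition. For each $j$, the swap $x1_{S\setminus E_j}$ is positive and covers $E_j$. Some $x1_{E_j}$ is also positive, so $x$ splits into two disjoint positive swaps. Hence for each $n$ there are $n$ disjoint positive swaps, and the cells of a common refinement of their partitions are $n$-small. Let $\mu$ be given by Lemma~4. Each $n$-small event $E$ has $n|\mu|(E)\leq|\mu|(S)$, so $\mu$ is strongly continuous. For each $x\succ0$, with its partition as above,
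\[
(s-1)\mu(x)=\sum_j\mu(x1_{S\setminus E_j})\geq\sum_j|\mu|(E_j)=|\mu|(S)>0 .
\]
Thus $\mu$ is a representation.

For uniqueness, suppose that two strongly continuous representations $\mu$ and $\nu$ are not positive multiples of one another. Then some simple function $f$ with values in $[-1,1]$ has $\mu(f)>0>\nu(f)$. Refine its partition into cells on which $|\mu|+|\nu|$ is less than $\eps$. The functions with values in $[-1,1]$ that are constant on these cells and have the same two integrals as $f$ form a nonempty polytope. A vertex of this polytope equals $\pm1$ on all but at most two cells. Setting it to zero on those cells gives a swap $x$, and for small $\eps$ we have $\mu(x)>0>\nu(x)$, a contradiction.~$\blacksquare$

\end{document}
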